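\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\B}{\overline{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Long geodesics in the Aldous--Kendall random metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Aldous--Kendall metric on $\R^d$ measures driving times in a scale-invariant Poisson network of straight roads, whose speeds follow a power law with exponent $\gamma>d$. Kahn showed that the Euclidean length of the geodesic between two given points has moments of all orders less than $\gamma-1$, and conjectured that the critical order is $2\gamma+d-3$. We compute the critical order for all $d$ and $\gamma$. It equals $2\gamma+1$ in the plane and $2\gamma+d-2-2(d-1)/(\gamma+d-3)$ in dimension $d\geq3$, and the critical moment is infinite. In particular, the conjecture fails unless $d\geq3$ and $\gamma=d+1$.
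\end{abstract}

\section*{Introduction and main results}

This paper is about the Euclidean length of geodesics in the random metric proposed by Aldous \cite{aldous} and constructed by Kendall \cite{kendall}. Fix $d\geq2$ and $\gamma>d$. A \emph{road} is a pair $(\ell,v)$, where $\ell$ is an affine line of $\R^d$ and $v>0$ is a speed. Let $\Pi$ be a Poisson process of roads with intensity proportional to $\mu_d\otimes v^{-\gamma}\mathrm dv$, where $\mu_d$ is the invariant measure on lines. The distance $T(x,y)$ is the least time needed to drive from $x$ to $y$ on the roads of $\Pi$. (Precise definitions are given in Section \ref{sec:model}.) The volume of balls for this metric was studied by Blanc \cite{blanc}, the local structure of its geodesics by Blanc, Curien and Kahn \cite{bck}, and its geodesic stars in \cite{bck,bgh}.

Let $e_1,\ldots,e_d$ be the canonical basis, and let $L$ be the Euclidean length of the almost surely unique geodesic from $0$ to $e_d$. By scaling, $L$ has the law of the ratio between the length of the quickest route joining any two given points and their Euclidean distance. The condition $\EE[L]<\infty$ is one of Aldous's axioms for a scale-invariant random spatial network. It was verified by Kendall \cite{kendall} for $d=2$, and by Kahn \cite[Theorem 5.1]{kahn} for all $d$. Kahn's argument gives $\EE[L^\delta]<\infty$ for $\delta<\gamma-1$, and to our knowledge this has not been improved since. He conjectured in \cite{kahn} that the true threshold is $2\gamma+d-3$. Our main result identifies the threshold.

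\begin{thm}\label{thm:moments}
For $\delta>0$, we have $\EE[L^\delta]<\infty$ if and only if $\delta<\kappa$, where
\[
\kappa=\begin{cases}
2\gamma+1&\text{if $d=2$,}\\[1mm]
2\gamma+d-2-\dfrac{2(d-1)}{\gamma+d-3}&\text{if $d\geq3$.}
\end{cases}
\]
\end{thm}

The difference $\kappa-(2\gamma+d-3)$ equals $2$ in the plane, and $(\gamma-d-1)/(\gamma+d-3)$ for $d\geq3$. The conjectured value can thus be either too small or too large. Note also that $\kappa>5$ in all cases, whereas the earlier bound does not give a finite variance when $d=2$ and $\gamma\leq3$.

Theorem \ref{thm:moments} comes from a tail estimate whose upper bound is uniform in the endpoints. Let $D$ be the largest Euclidean norm of a point on the geodesic from $0$ to $e_d$. Let $L^*$ be the supremum of the Euclidean lengths of all geodesics with both endpoints in the closed unit ball. Thus $D\leq L\leq L^*$.

\begin{thm}\label{thm:tail}
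There is a constant $c>0$ such that, as $r\to\infty$,
\[
c\, r^{-\kappa}\leq\PP(D>r)\leq\PP(L^*>r)\leq r^{-\kappa+o(1)}.
\]
\end{thm}

Here is an informal explanation. A geodesic that goes to distance $r$ and comes back needs two roads of speed at least of order $r$. Asking that both pass near the origin and nearly meet at distance $r$ costs $r^{-2(\gamma-1)}\cdot r^{-(d-1)}$, which is the conjectured order. However, two such roads run side by side for a long time, and the rest of the network provides many shortcuts between them, so the geodesic turns back early. In dimension $d\geq3$, the cheapest remedy is to keep the two roads at distance $r^{1/(\gamma+d-3)}$ from each other, and to pay for an access road. In the plane, the access road would cross both roads and be a shortcut itself. The two roads then stay close, and their speeds have to be raised to $r^{\gamma/(\gamma-1)}$.

Our proof is built on the method of \cite{blanc}: a quick connection forces fast roads at every scale, and a ball can only be hit by a few roads that are fast for its size. The first fact is quantified by the multiscale lemma \cite[Lemma 2.1]{blanc}, whose one-point case is due to Kahn, and the second by the iterated covering argument of \cite[Lemma 3.2]{blanc}. We adapt the former to two arms leaving the same place, and use the latter to show that long geodesics are nearly polygons with boundedly many sides. These tools limit how quickly one can travel. Since a long route must also beat all its competitors, we combine them with a bound in the opposite direction on the time needed to cross between two nearly parallel segments.

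\paragraph{Organisation of the paper.}
Section \ref{sec:model} sets up the model and states the results we borrow. In Section \ref{sec:lower}, we deduce Theorem \ref{thm:moments} from Theorem \ref{thm:tail}, and prove the lower bound of the latter. Section \ref{sec:multi} contains the multiscale estimates, from which the upper bound is derived in Section \ref{sec:upper}. Some remaining questions are gathered in Section \ref{sec:disc}.

\section{Background on Kendall's metric}\label{sec:model}

We will use the exponents
\[
a=\gamma-1,\qquad \chi=\gamma-d,\qquad \zeta=\chi/a\in{]0,1[},\qquad b=\gamma+d-4>0.
\]
They satisfy $b=\chi+2d-4$, $b+1=a+d-2$ and $b+\chi=2a-2$. If $d\geq3$, then $a,b>2$. The letters $c,C$ denote positive constants that may change from line to line. The notations $|\cdot|$, $\dist$ and $\B(x,r)$ (closed ball), as well as the word \emph{length}, always refer to the Euclidean metric.

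\subsection{Roads, paths and geodesics}

\paragraph{The process of roads.}
Under $\mu_d$, the direction of a line is uniform, and its intersection with the orthogonal hyperplane through $0$ is distributed according to Lebesgue measure. We write $[K]$ for the set of lines hitting $K$. The intensity $\nu$ of $\Pi$ is the multiple of $\mu_d\otimes v^{-\gamma}\mathrm dv$ for which
\begin{equation}\label{eq:norm}
\nu\big([\B(x,r)]\times[v,\infty[\big)=r^{d-1}v^{-a}.
\end{equation}
We use the Harris--FKG inequality \cite[Theorem 20.4]{lp}, and the Mecke formula \cite[Chapter 4]{lp}: for $\Phi\geq0$,
\[
\EE\Bigg[\sum_{\substack{g_1,\ldots,g_k\in\Pi\\\text{distinct}}}\Phi\big(g_1,\ldots,g_k;\Pi\setminus\{g_1,\ldots,g_k\}\big)\Bigg]=\int\EE[\Phi(g_1,\ldots,g_k;\Pi)]\,\mathrm d\nu^{\otimes k}.
\]
All measures are completed, so that sets defined by the existence of points or paths with Borel properties are measurable.

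\paragraph{The metric.}
Let $V(x)$ be the largest speed of a road through $x$, or $0$ if there is none. A \emph{$\Pi$-path} is an absolutely continuous $\xi:[0,\tau]\to\R^d$ such that $|\dot\xi|\leq V(\xi)$ almost everywhere, and $T(x,y)$ is the infimum of the durations $\tau$ of $\Pi$-paths from $x$ to $y$. Almost surely, $T$ is a metric and the infimum is attained for all $x,y$ \cite{kendall}. The minimisers are called \emph{geodesics}. The geodesic between two given points is almost surely unique \cite{kendall,kahn}, and $T(x,y)$ has the law of $|x-y|^\zeta\, T(0,e_d)$. For two sets $S,S'$, we let $T(S,S')$ be the infimum of $T$ over $S\times S'$.

\subsection{Basic estimates}

We rely on three known bounds. First, by \cite[Lemma 1.1]{blanc}, for $0<\rho,\rho'\leq|x-y|$,
\begin{equation}\label{eq:twoballs}
c\left(\frac{\rho\rho'}{|x-y|}\right)^{d-1}\leq\mu_d\big([\B(x,\rho)]\cap[\B(y,\rho')]\big)\leq C\left(\frac{\rho\rho'}{|x-y|}\right)^{d-1}.
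\end{equation}
Second, by \cite[Theorem 3.1]{kahn} and scaling, the $T$-diameter $T^*_{x,\rho}$ of $\B(x,\rho)$ satisfies
\begin{equation}\label{eq:kahn}
\PP\big(T^*_{x,\rho}>u\rho^\zeta\big)\leq C\exp(-cu^a)\quad\text{for all $u>0$.}
\end{equation}
Third, the quick connection estimate \cite[Theorem 2]{blanc} gives
\begin{equation}\label{eq:quick}
\PP(T(0,e_d)\leq u)\leq Cu^{(b+2)/\zeta}\quad\text{for all $u>0$.}
\end{equation}
We need a version of \eqref{eq:quick} for balls.

\begin{lem}\label{lem:balls}
For $x\neq y$ and $\rho>0$, we have
\[
\PP\Big(T\big(\B(x,\rho),\B(y,\rho)\big)\leq\rho^\zeta\Big)\leq C\left(\frac{\rho}{|x-y|}\right)^{b+2}.
\]
\end{lem}
\begin{proof}
By \eqref{eq:kahn}, there is a constant $A$ such that $\{T^*_{x,\rho}\leq A\rho^\zeta\}$ and $\{T^*_{y,\rho}\leq A\rho^\zeta\}$ have probability at least $1/2$. These events and the one in the statement are increasing, and together they imply $T(x,y)\leq(2A+1)\rho^\zeta$. We conclude by the Harris--FKG inequality, scaling and \eqref{eq:quick}.
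\end{proof}

Finally, we count the lines that join two nearly parallel lines. The proof is in the Appendix.

\begin{lem}\label{lem:rungs}
Let $I$ be a segment of length $U$, let $\ell'$ be a line, and let $\pi$ be the orthogonal projection onto $\ell'$. Suppose that $0<1000\rho\leq h\leq U/1000$, and that $h/2\leq\dist(w,\ell')\leq3h$ for all $w\in I$. Call \emph{rung} for $(I,\ell',h,\rho)$ a line that hits $\B(w,\rho)$ and $\B(w',\rho)$, for some $w\in I$ and $w'\in\ell'$ with $|w'-\pi(w)|\leq h/10$. Then every rung makes an angle at least $\pi/3$ with both $I$ and $\ell'$, and the set of rungs has $\mu_d$-measure at least $cUh^{2-d}\rho^{2d-4}$, where $c$ depends only on $d$.
\end{lem}

Note that a rung joins the two balls by a segment of length at most $4h$.

\section{Critical moment and construction of long geodesics}\label{sec:lower}

\subsection{The critical moment}

\begin{proof}[Proof of Theorem \ref{thm:moments} assuming Theorem \ref{thm:tail}]
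We have $\EE[L^\delta]=\delta\int_0^\infty r^{\delta-1}\PP(L>r)\,\mathrm dr$. For $\delta<\kappa$, the integral converges because $L\leq L^*$. For $\delta\geq\kappa$, the integrand is at least $c/r$ for large $r$, because $L\geq D$.
\end{proof}

\subsection{Lower bound on the tail}

\paragraph{The planar case.}
We take two extremely fast roads at distance of order $1$ from each other, and put the only good crossing between them far away.

\begin{prop}\label{prop:low2}
If $d=2$, then $\PP(D>r)\geq cr^{-\kappa}$ for all $r\geq1$.
\end{prop}
\begin{proof}
Let $Q$ be the set of pairs of roads with speeds at least $100r^{1+1/a}$, whose lines $\ell_1,\ell_2$ are the graphs of functions $u\mapsto\alpha_i+\beta_iu$ with
\[
\alpha_1\in[0.2,0.3],\qquad\alpha_2\in[0.7,0.8],\qquad|\beta_1|\leq\frac1{10},\qquad|\beta_2-\beta_1|\leq\frac1{50r}.
\]
Then $\nu^{\otimes2}(Q)\geq cr^{-1}r^{-2(a+1)}=cr^{-\kappa}$. For $|u|\leq5r$, the vertical gap between the two lines lies in $[0.3,0.7]$. Let $W$ be the set of roads with speed at least $100r^{1/a}$ that cross $[2r,3r]\times\{0\}$ and make an angle at most $\pi/6$ with the vertical. The mass $\nu(W)$ is a positive constant. A road of $W$ avoids $\B(0,r)$, and meets $\ell_1$ and $\ell_2$ at two points with abscissae in $[-4r,4r]$, at distance at most $1$ from each other.

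Consider the event that $W$ contains a road of $\Pi$, that exactly two roads of speed at least $r^{1/a}$ hit $\B(0,r)$, and that these two form a pair in $Q$. By \eqref{eq:norm}, its probability is $(1-e^{-\nu(W)})e^{-1}\nu^{\otimes2}(Q)\geq cr^{-\kappa}$.

On this event, suppose that $D\leq r$. Both $\ell_1$ and $\ell_2$ separate $0$ from $e_2$. Hence the geodesic has a subpath between points $w_1\in\ell_1$ and $w_2\in\ell_2$ which otherwise avoids these lines. This subpath has length at least $1/4$ and speed at most $r^{1/a}$, so $T(w_1,w_2)\geq r^{-1/a}/4$. But driving along $\ell_1$, a road of $W$ and $\ell_2$ gives
\[
T(w_1,w_2)\leq\frac{12r}{100r^{1+1/a}}+\frac1{100r^{1/a}}<\frac{r^{-1/a}}4,
\]
a contradiction.
\end{proof}

\paragraph{Higher dimensions.}
For $d\geq3$, the definition of $\kappa$ reads $\kappa=2a+d-2(d-1)/(b+1)$, or equivalently
\begin{equation}\label{eq:kappa}
r^{-\kappa}=s^{d-a}\,r^{1-d-2a}=s^{2-2a}\,r^{2-d-2a}\qquad\text{for }s=r^{1/(b+1)}.
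\end{equation}
We build a route that goes round a long rectangle with sides of order $r$ and $s$.

\begin{prop}\label{prop:low3}
If $d\geq3$, then $\PP(D>r)\geq cr^{-\kappa}$ for all large $r$.
\end{prop}
\begin{proof}
Let $s=r^{1/(b+1)}$. We will choose a constant $\rho\in{]0,1/100]}$, and then a constant $\eta\in{]0,\rho]}$. We set $A=32\rho^{-\zeta}$, and take $r$ large in terms of these constants.

\smallskip\noindent\textsc{Three roads.}
Let $Q$ be the set of triples of roads $g_i=(\ell_i,v_i)$, $i=0,1,2$, admitting unit direction vectors $\theta_i$ such that:
\begin{itemize}
\item $\ell_0$ hits $\B(0,\eta)$, with $|\theta_0-e_1|\leq1/100$ and $v_0\geq As$;
\item $\ell_2$ hits $\B(e_d,\eta)$, with $|\theta_2-e_2|\leq1/100$ and $v_2\geq Ar$;
\item $\ell_1$ passes within distance $\eta$ of $x'+[s,2s]\theta_0$, with $|\theta_1-\theta_2|\leq s/(100r)$ and $v_1\geq Ar$.
\end{itemize}
Here $x'$ is the projection of $0$ onto $\ell_0$. We also let $y'$ be the projection of $e_d$ onto $\ell_2$. For each allowed direction, the allowed positions of $\ell_1$ have measure at least $cs$. Hence, by \eqref{eq:kappa},
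\[
\nu^{\otimes3}(Q)\geq c\cdot s^{-a}\cdot r^{-a}\cdot s\,(s/r)^{d-1}r^{-a}=cr^{-\kappa}.
\]
Since $e_1,e_2,e_d$ are orthonormal, every triple in $Q$ satisfies
\begin{align}
|(x'+u\theta_0)-(y'+u'\theta_2)|&\geq(1+|u|+|u'|)/2&&\text{for all $u,u'\in\R$,}\label{eq:skew}\\
s/2\leq\dist(w,\ell_2)&\leq3s&&\text{for all $w\in\ell_1\cap\B(0,4r)$.}\label{eq:parallel}
\end{align}

\smallskip\noindent\textsc{A fourth road.}
Let $I$ be one of the two segments of $\ell_1$ between the spheres of radii $3r$ and $4r$ around $0$. By Lemma \ref{lem:rungs}, the roads with speed at least $As$ whose line is a rung for $(I,\ell_2,s,\eta)$ have $\nu$-measure at least $crs^{2-d-a}=c$. Raising the speed threshold if necessary, we obtain a set $W=W(g_0,g_1,g_2)$ of such roads whose measure is a constant $c_1\in{]0,1/10]}$. These roads avoid $\B(0,r)$, because they make an angle at least $\pi/3$ with $\ell_1$, and $\ell_1$ hits $\B(0,3s)$.

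Fix $(g_0,g_1,g_2)\in Q$ and $g_3\in W$. One can go from $0$ to $e_d$ by following $g_0,g_1,g_3,g_2$ over lengths at most $2s,5r,4s,5r$, provided one bridges five deterministic gaps of size at most $\eta$. The time spent on the four roads is at most $16/A=\rho^\zeta/2$.

\smallskip\noindent\textsc{The rest of the network.}
Let $S_1=(\{0\}\cup\ell_0\cup\ell_1)\cap\B(0,r)$ and $S_2=(\{e_d\}\cup\ell_2)\cap\B(0,r)$. We claim that each of the following events, which concern $\Pi$ alone, has probability at least $9/10$:
\begin{enumerate}[label=(\alph*)]
\item $T(S_1,S_2)>\rho^\zeta$;
\item the five gaps can be bridged in total time at most $\rho^\zeta/2$;
\item $\Pi$ has no road in $W$;
\item no road of speed at least $s$ hits $\B(0,2)$, and no road of speed at least $r$ hits $\B(0,3s)$.
\end{enumerate}
For (a), cover $S_1$ by balls of radius $\rho$ centred on $x'+\rho\mathbb Z\theta_0$ and at $O(r/\rho)$ points of $\ell_1\cap\B(0,r)$. Cover $S_2$ by balls of radius $\rho$ centred on $y'+\rho\mathbb Z\theta_2$. By Lemma \ref{lem:balls}, \eqref{eq:skew} and \eqref{eq:parallel}, the probability that (a) fails is at most
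\[
C\sum_{j,k\in\mathbb Z}\left(\frac{\rho}{1+\rho|j|+\rho|k|}\right)^{b+2}+\frac{Cr}\rho\sum_{k\in\mathbb Z}\left(\frac\rho{s+\rho|k|}\right)^{b+2}\leq C'\rho^b\left(1+\frac r{s^{b+1}}\right)=2C'\rho^b,
\]
where $C'$ depends only on $d$ and $\gamma$. We fix $\rho$ so that this is at most $1/10$. By scaling, the claim for (b) holds once $\eta$ is small enough. For (c), use $\nu(W)\leq1/10$. For (d), use \eqref{eq:norm} and $s^{d-1}r^{-a}\to0$.

\smallskip\noindent\textsc{Conclusion.}
Suppose that (a)--(d) hold, and add $g_0,\ldots,g_3$ to $\Pi$. In the enlarged network, $0$ and $e_d$ are at distance at most $\rho^\zeta$. A path between them that stays in $\B(0,r)$ avoids $g_3$, and has a subpath from $S_1$ to $S_2$ that otherwise avoids $S_1\cup S_2$. This subpath is a $\Pi$-path, so it lasts longer than $\rho^\zeta$. Thus no geodesic from $0$ to $e_d$ stays in $\B(0,r)$. Moreover, $g_3$ is the only road in $W$. By (d), any triple in $Q$ consists of added roads, so there are at most $24$ such triples.

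Now let $X$ be the number of quadruples of roads of $\Pi$ such that $(g_0,g_1,g_2)\in Q$ and $g_3$ is the only road of $\Pi$ in $W(g_0,g_1,g_2)$. The Mecke formula gives
\[
24\,\PP(D>r)\geq\EE[X\,;\,X\leq24,\ D>r]\geq\tfrac6{10}\,c_1\,\nu^{\otimes3}(Q)\geq cr^{-\kappa}.\qedhere
\]
\end{proof}

\section{Multiscale estimates}\label{sec:multi}

From now on, $\eps\in{]0,1/2]}$ is fixed, $R$ is large, and
\[
t=\ln R.
\]
We write $f\lesssim g$ when $f\leq C'R^{C\eps}g$, where $C$ depends only on $d$ and $\gamma$, and $C'$ may also depend on $\eps$. An event has \emph{overwhelming probability} if its complement has probability $O(R^{-M})$ for every $M$. Since $a>1$, the event $\{T^*_{0,1}\leq t\}$ is an example, by \eqref{eq:kahn}.

\subsection{A multiscale lemma for two arms}

Say that a pair of points $(p_1,p_2)$ is \emph{admissible} if there are $x_1,x_2\in\B(0,1)$ such that
\begin{equation}\label{eq:adm}
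T(x_1,p_1)+T(x_2,p_2)\leq T(x_1,x_2),
\end{equation}
and \emph{$t$-admissible} if in addition the left-hand side is at most $t$. For instance, two points met in this order by a geodesic from $x_1$ to $x_2$ form an admissible pair. In the two-point estimate of \cite{blanc}, a single road can serve both points. Here this is ruled out by \eqref{eq:adm}, and each arm has to be paid for.

\begin{lem}\label{lem:arms}
For $s_1,s_2\in[1,2R]$, let $\mathcal E(s_1,s_2)$ be the event that some $t$-admissible pair satisfies $1\vee|p_i|\geq s_i$ for $i=1,2$. Then $\PP(\mathcal E(s_1,s_2))\lesssim(s_1s_2)^{-a}$.
\end{lem}
\begin{proof}
Call \emph{scale} a power of $2$ in $[R^\eps,2R]$. For a scale $u$, let $n_u$ be the number of roads of speed at least $u/(10t)$ that hit $\B(0,u)$. Work on $\mathcal E(s_1,s_2)$. If $u\leq s_i$, then a geodesic from $x_i$ to $p_i$ covers a length at least $u-1$ before it reaches $\partial B(0,u)$. At most $u/10$ of this length is covered off the $n_u$ roads. Hence $n_u\geq1$.

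Suppose that $u\leq s_1\wedge s_2$ and $n_u=1$, and let $(\ell,v)$ be the road in question. Each of the two geodesics first meets $\ell$ at a point $w_i$ with $|w_i|\leq1+u/10\leq u/5$, and then spends a time at least $4u/(5v)$ on $\ell$. Therefore
\[
T(x_1,x_2)\leq T(x_1,w_1)+T(x_2,w_2)+\frac{2u}{5v}<T(x_1,p_1)+T(x_2,p_2),
\]
which contradicts \eqref{eq:adm}. So $n_u\geq2$ for $u\leq s_1\wedge s_2$. It follows that $S=\sum_un_u$ satisfies $2^S\geq s_1s_2R^{-2\eps}/4$ on $\mathcal E(s_1,s_2)$.

The scales at which a given road is counted are consecutive. The roads counted exactly from scale $u$ to scale $u'$ contribute $\log_2(2u'/u)$ each to $S$, and they form a set of measure at most $u^{d-1}(10t/u')^a$. The exponential formula for Poisson processes gives
\[
\ln\EE\big[2^{aS}\big]\leq\sum_{u\leq u'}\left(\frac{2u'}u\right)^au^{d-1}\left(\frac{10t}{u'}\right)^a=(20t)^a\sum_{u\leq u'}u^{-\chi}\leq Ct^{a+2}R^{-\eps\chi}.
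\]
This is bounded, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Two covering arguments}

The next two lemmas follow the scheme of \cite[Lemma 3.2]{blanc}. A \emph{stretch} of a path is a time interval during which it runs along one road, in one direction and at full speed.

\begin{lem}\label{lem:polygon}
There is an integer $N=N(\eps)$ such that the following holds with probability $1-O(R^{-\kappa})$. Every geodesic of duration at most $t$ contained in $\B(0,2R)$ has a family of at most $N$ non-overlapping stretches, outside which it covers a length at most $R^\eps$.
\end{lem}
\begin{proof}
We start with a deterministic remark, taken from \cite[Section 1]{bck}. Suppose that a geodesic, deprived of its endpoints, meets at most $K$ roads of speed at least $v$. Then removing at most $2^K-1$ stretches leaves at most $2^K$ pieces on which the speed is at most $v$. Indeed, the time between the first and last visits to the fastest of these roads is a stretch, by optimality. The parts before and after it are handled by induction on $K$.

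Choose an integer $J$ so large that $\eta=(1-\eps/2)/J$ satisfies $\eta(d-1)\leq\chi\eps/4$. Put $v_j=R^{1-j\eta}$, so that $v_J=R^{\eps/2}$. For $j<J$, the number of roads of speed at least $v_{j+1}$ that hit a given ball of radius $2tv_j$ is Poisson with mean
\[
(2t)^{d-1}R^{\eta(d-1)}v_{j+1}^{-\chi}\leq(2t)^{d-1}R^{-\chi\eps/4}.
\]
A Poisson variable with mean $m$ exceeds $K$ with probability at most $m^{K+1}$. Take a union bound over centres in $\mathbb Z^d\cap\B(0,3R)$. For a large constant $K$, with probability $1-O(R^{-\kappa})$, for all $j<J$, every subset of $\B(0,2R)$ of diameter at most $tv_j$ meets at most $K$ roads of speed at least $v_{j+1}$.

The whole geodesic has diameter at most $4R\leq tv_0$. By the remark, a piece of diameter at most $tv_j$ splits into stretches and at most $2^K$ pieces of speed at most $v_{j+1}$. The latter have diameter at most $tv_{j+1}$. After $J$ rounds, at most $N=2^{KJ}$ stretches have been removed, and the remaining length is at most $tv_J\leq R^\eps$.
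\end{proof}

Let $F(u,\rho)$ be the set of points $w$ such that $T(w,w')\leq\rho^\zeta$ for some $w'$ with $|w-w'|\geq u$. Between the scales $\rho$ and $u$, this set is essentially one-dimensional.

\begin{lem}\label{lem:thin}
Let $u,\rho\in[1/R,4R]$. With overwhelming probability (uniformly in $u$ and $\rho$), for every $z\in\B(0,6R)$, the set $F(u,\rho)\cap\B(z,4u)$ can be covered by $\lesssim1+u/\rho$ balls of radius $\rho$.
\end{lem}
\begin{proof}
We may assume that $u\geq\rho R^{\eps(d-1)/\chi}$, since otherwise we can cover the whole ball. Put $u_j=uR^{-j\eps}$, and let $J\leq3/\eps$ be the largest integer with $u_J\geq\rho R^{\eps(d-1)/\chi}$. For $j<J$, the number of roads of speed at least $u_{j+1}\rho^{-\zeta}$ that hit a given ball of radius $6u_j$ is Poisson with mean
\[
6^{d-1}R^{\eps(d-1)}(\rho/u_{j+1})^\chi\leq6^{d-1}.
\]
It is thus at most $t$ with overwhelming probability. By a union bound over a grid of polynomial size, with overwhelming probability, for all $j<J$, every ball of radius $5u_j$ centred in $\B(0,R^2)$ is hit by at most $t$ such roads.

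A point $w\in F(u,\rho)$ is connected to $\partial B(w,u_{j+1})$ in time at most $\rho^\zeta$. So it lies within distance $u_{j+1}$ of a road of speed at least $u_{j+1}\rho^{-\zeta}$. Consequently, the part of $F(u,\rho)$ in a ball of radius $4u_j$ is covered by $CtR^\eps$ balls of radius $4u_{j+1}$. By iteration, $F(u,\rho)\cap\B(z,4u)$ is covered by $(Ct)^Ju/u_J$ balls of radius $4u_J$. Since $\rho\leq u_J\lesssim\rho$, the lemma follows.
\end{proof}

\subsection{Shortcuts between nearly parallel segments}

\begin{lem}\label{lem:shortcut}
With overwhelming probability, for all $p,p',q,q'\in\B(0,2R)$ and $h\geq1$ such that $p\neq p'$, $|p-q|\leq h$ and $|p'-q'|\leq h$, we have
\[
T([p,p'],[q,q'])\leq R^\eps\left(h\left(\frac h{|p-p'|}\right)^{1/b}\right)^{\zeta}.
\]
\end{lem}
\begin{proof}
Let $\rho_{\min}=R^{-1-1/b}$. Apply \eqref{eq:kahn} with $u=t$ to polynomially many balls with dyadic radii. With overwhelming probability,
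\begin{equation}\label{eq:holder}
T(z,z')\leq Ct\,(|z-z'|\vee\rho_{\min})^\zeta\quad\text{for all $z,z'\in\B(0,R^2)$.}
\end{equation}
Put $U=|p-p'|$ and $\rho=R^\eps h(h/U)^{1/b}\geq\rho_{\min}$. As $\zeta<1$, it suffices to connect the two segments in time $Ct\rho^\zeta$. If $U\leq h$, this follows from \eqref{eq:holder}. If $U>h$, then by \eqref{eq:holder} we may, at the cost of changing $C$, move the four points to the grid $\rho_{\min}\mathbb Z^d$ and replace $h$ by a power of $2$ in $[2h,4h]$. This leaves polynomially many choices, so it is enough to treat one of them with overwhelming probability.

If $\rho\geq h$, apply \eqref{eq:holder} to $p$ and $q$. Otherwise $U\geq R^{\eps b}h$. Let $I_0$ be the middle third of $[p,p']$, and let $\ell'$ be the line through $q$ and $q'$. Each point of $I_0$ is within distance $h$ of the middle third of $[q,q']$. Hence $h'=\max_{w\in I_0}\dist(w,\ell')$ is at most $h$, and the projection of $I_0$ onto $\ell'$ lies in $[q,q']$, at distance at least $h$ from $q$ and $q'$. If $h'\leq1000\rho$, we conclude by \eqref{eq:holder} again.

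Suppose that $h'>1000\rho$. On $I_0$, the function $\dist(\cdot,\ell')$ is the norm of an affine map. It is therefore maximal at an endpoint, and at least $h'/2$ on the quarter $I$ of $I_0$ adjacent to that endpoint. By Lemma \ref{lem:rungs}, the roads of speed at least $h'\rho^{-\zeta}$ whose line is a rung for $(I,\ell',h',\rho)$ have measure at least
\[
cU(h')^{2-d-a}\rho^{2d-4+\chi}\geq cUh^{-(b+1)}\rho^b=cR^{\eps b}.
\]
So $\Pi$ contains one of them with overwhelming probability. Driving along it takes time at most $4\rho^\zeta$, and the two gaps of size at most $\rho$ are bridged by \eqref{eq:holder}.
\end{proof}

\section{Upper bound on the tail}\label{sec:upper}

Let $D^*$ be the supremum of $|z|$ over all points $z$ of all geodesics with endpoints in $\B(0,1)$. We will prove that
\begin{equation}\label{eq:goal}
\PP(D^*>R)\leq R^{-\kappa+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:tail} assuming \eqref{eq:goal}]
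The lower bound is given by Propositions \ref{prop:low2} and \ref{prop:low3}. For the upper bound, take $\eps=1/2$. If the event of Lemma \ref{lem:polygon} holds, if $T^*_{0,1}\leq t$ and if $D^*\leq R/(4N)$, then $L^*\leq2ND^*+\sqrt R\leq R$. Thus $\PP(L^*>R)\leq\PP(D^*>R/(4N))+O(R^{-\kappa})$.
\end{proof}

In the rest of this section, $\eps$ is small. We denote by $\mathcal G$ the intersection of $\{T^*_{0,1}\leq t\}$ with the events of Lemmas \ref{lem:polygon} and \ref{lem:shortcut}, so that $\PP(\mathcal G^c)=O(R^{-\kappa})$.

\subsection{The two main roads}

\begin{lem}\label{lem:main}
Suppose that $\mathcal G$ holds and $R$ is large. Let $\xi_1,\xi_2$ be geodesics started from $x_1,x_2\in\B(0,1)$ and stopped on first reaching $\partial B(0,R)$, whose durations add up to at most $T(x_1,x_2)$. Then there are $U\in[cR,R]$, with $c=c(\eps)>0$, distinct roads $(\ell_i,v_i)$ of $\Pi$ and times $\tau_i$ such that, for $i=1,2$,
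\[
\xi_i([0,\tau_i])\subset\B(0,U/20),\quad\text{and $[\tau_i,\tau_i+U/v_i]$ is a stretch of $\xi_i$ along $\ell_i$.}
\]
Let $p_i$ be the first point of $\xi_i$ on $\ell_i$, let $\Pi'$ be $\Pi$ deprived of these two roads, and put
\[
\Delta=T(x_1,x_2)-(\tau_1+U/v_1)-(\tau_2+U/v_2)\geq0.
\]
The following holds, and so does the same with the indices exchanged.
\begin{enumerate}[label=(\roman*)]
\item If $w\in\ell_2$ and $|w-p_2|\leq U/2$, then $T(x_1,w)>\tau_1$. In particular, $\xi_1([0,\tau_1])$ avoids $\ell_2$.
\item The pair $(p_1,p_2)$ is $t$-admissible for $\Pi'$.
\item If $w_i\in\ell_i$ and $|w_i-p_i|\leq U/2$ for $i=1,2$, then $T(w_1,w_2)\geq\Delta+U/(2v_1)+U/(2v_2)$.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the at most $2N$ stretches of $\xi_1$ and $\xi_2$ given by Lemma \ref{lem:polygon}, and put $U_k=R(40N)^{-k}$. For some $k\in\{1,\ldots,2N+1\}$, none of them covers a length in $[U_{k+1},U_k[$. Set $U=U_k$. Each $\xi_i$ has a stretch of length at least $(R-1-R^\eps)/N\geq U$ in this family. Let $\tau_i$ be the starting time of its first stretch of length at least $U$ in the family, and let $(\ell_i,v_i)$ be the corresponding road. Up to time $\tau_i$, the norm of $\xi_i$ is at most $1+NU_{k+1}+R^\eps\leq U/20$.

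If $w_i\in\ell_i$ and $|w_i-p_i|\leq U/2$, then $T(x_i,w_i)\leq\tau_i+U/(2v_i)$. The triangle inequality now gives (iii) and the first part of (i). The second part of (i) follows because $\xi_1([0,\tau_1])$ is within distance $U/10$ of $p_2$. It implies that $\ell_1\neq\ell_2$. Finally, $\xi_i$ meets neither line before reaching $p_i$, and removing roads can only increase $T(x_1,x_2)$. This gives (ii).
\end{proof}

\subsection{The planar case}

Here $b=\chi=a-1$ and $\kappa=2a+3$. For $u>0$, let $\mathcal A_u$ be the event that some admissible pair satisfies $|p_1|,|p_2|\geq u$, and let $f(u)=\PP(\mathcal A_u)$. For $u\leq1$, this event always holds. If $p$ lies on a geodesic with endpoints in $\B(0,1)$, then $(p,p)$ is admissible. Hence \eqref{eq:goal} follows from the next statement.

\begin{prop}\label{prop:up2}
If $d=2$, then $f(R)\leq R^{-\kappa+o(1)}$.
\end{prop}
\begin{proof}
On $\mathcal A_R\cap\mathcal G$, take geodesics from $x_1,x_2$ to the points of the admissible pair, stop them on $\partial B(0,R)$, and apply Lemma \ref{lem:main}. We use its notation from now on, and put
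\[
h=1\vee\dist(0,\ell_1)\vee\dist(0,\ell_2)\leq R.
\]

\smallskip\noindent\textsc{The two roads are nearly parallel and very fast.}
Let $I$ be the segment of $\ell_2$ with midpoint $p_2$ and length $2U/5$. Both $I$ and its projection onto $\ell_1$ are within distance $3U/10$ of $p_1$. By (iii), $I$ does not meet $\ell_1$. So $\psi=\dist(\cdot,\ell_1)$ is affine and positive on $I$, whence
\begin{equation}\label{eq:affine}
\max_I\psi\leq4\psi(w)\quad\text{for every $w$ in the middle half of $I$.}
\end{equation}
The projections of $0$ and of $p_1$ onto $\ell_2$ lie in this middle half. Using the former, we get $\max_I\psi\leq8h$. Hence the angle between $\ell_1$ and $\ell_2$ is at most $Ch/R$. Next, apply Lemma \ref{lem:shortcut} to $I$ and its projection onto $\ell_1$, noting that $(h(h/R)^{1/b})^\zeta=hR^{-1/a}$. Together with (iii) and the bound $U/v_i\leq t$, this gives
\begin{equation}\label{eq:speed2}
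R/v_i\lesssim1\wedge hR^{-1/a}\quad\text{for $i=1,2$.}
\end{equation}

\smallskip\noindent\textsc{Both arms reach scale $h$ without the two roads.}
Let $\varphi=\dist(\cdot,\ell_2)$. We claim that before time $\tau_1$, a stretch of $\xi_1$ at most doubles $\varphi$. Suppose on the contrary that one goes from $z$ to $z'$ with $\varphi(z')>2\varphi(z)$. It does not cross $\ell_2$, by (i). Since we are in the plane, its road, followed backwards from $z$, meets $\ell_2$ at a point $w$ with $|w-z|<|z-z'|\leq U/10$. Then $|w-p_2|\leq U/5$. Moreover, $w$ is reached from $z$ more quickly than $z'$ is, so $T(x_1,w)\leq\tau_1$. This contradicts (i).

By the claim and Lemma \ref{lem:polygon},
\[
\varphi(p_1)\leq2^N(\varphi(x_1)+R^\eps)\leq2^N(1+|p_2|+R^\eps).
\]
Applying \eqref{eq:affine} to the projection of $p_1$ gives $\psi(p_2)\leq4\varphi(p_1)$. We also have $\dist(0,\ell_1)\leq|p_2|+\psi(p_2)$ and $\dist(0,\ell_2)\leq|p_2|$. Therefore $h\leq C(|p_2|+R^\eps)$, and by symmetry $h\leq C(|p_1|+R^\eps)$. If $h\geq R^{2\eps}$, it follows that $|p_1|,|p_2|\geq hR^{-2\eps}$. In view of (ii), in all cases the event $\mathcal A_{hR^{-2\eps}}$ holds for $\Pi'$.

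\smallskip\noindent\textsc{A recursive inequality.}
Round $h$ down to a power of $2$. The pairs of lines that hit $\B(0,2h)$ and make an angle at most $Ch/R$ have measure at most $Ch^3/R$. The condition \eqref{eq:speed2} contributes a factor $\lesssim R^{-2a}(1\wedge h^a/R)^2$. Summing the Mecke formula over the $O(t)$ values of $h$, we obtain
\begin{equation}\label{eq:rec}
f(R)\lesssim R^{-\kappa}+\sup_{1\leq h\leq R}h^3R^{-2a-1}\left(1\wedge\frac{h^a}R\right)^2f\big(hR^{-2\eps}\big).
\end{equation}

Call $\beta\in[0,\kappa[$ \emph{good} if $f(u)=O(u^{-\beta})$ as $u\to\infty$. Clearly $0$ is good. If $\beta$ is good, we can replace the last factor in \eqref{eq:rec} by $h^{-\beta}$. The resulting expression equals $h^{\kappa-\beta}R^{-\kappa}$ for $h\leq R^{1/a}$, and $h^{3-\beta}R^{-2a-1}$ for $h\geq R^{1/a}$. It is therefore maximal at $h=R^{1/a}$ or at $h=R$. Since $\eps$ is arbitrary, every nonnegative exponent less than
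\[
\Psi(\beta)=\min\left\{\kappa-\frac{\kappa-\beta}a,\ \beta+2(a-1)\right\}
\]
is good. The function $\Psi$ is continuous, and $\Psi(\beta)>\beta$ for $\beta<\kappa$, because $a>1$. Hence the supremum of the good exponents is $\kappa$.
\end{proof}

\subsection{Higher dimensions}

For $d\geq3$, we must also use the fact that the two arms join up. Summing the next bound over dyadic scales gives \eqref{eq:goal}.

\begin{prop}\label{prop:up3}
If $d\geq3$, then $\PP(R<D^*\leq2R)\leq R^{-\kappa+o(1)}$.
\end{prop}
\begin{proof}
Put $s_*=R^{1/(b+1)}$ and $\rho_0=R^{2\eps/\zeta}$, with $\eps\leq\zeta/4$.

\smallskip\noindent\textsc{Constraints on the two roads.}
Work on $\{R<D^*\leq2R\}\cap\mathcal G$. Take a geodesic $\xi$ between points $x_1,x_2\in\B(0,1)$ that leaves $\B(0,R)$. Apply Lemma \ref{lem:main} to $\xi$ and its time reversal, both stopped on $\partial B(0,R)$. Let $T'$ be the driving time in $\Pi'$.

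The part of $\xi$ between the two stretches of length $U$ goes from $\ell_1$ to $\ell_2$ in time $\Delta$. It has a subpath from some $q_1\in\ell_1$ to some $q_2\in\ell_2$ which otherwise avoids both lines. Thus $T'(q_1,q_2)\leq\Delta$. Also $|p_i-q_i|/v_i\geq T(p_i,q_i)\geq U/v_i$, so $|p_i-q_i|\geq U$. Let $s_1,s_2,s'$ be the powers of $2$ such that
\begin{equation}\label{eq:type}
s_i\leq1\vee|p_i|<2s_i\quad(i=1,2),\qquad s'\leq1\vee|q_1-q_2|<2s',
\end{equation}
and put
\[
s=s_1\vee s_2,\qquad h=s\vee s',\qquad\rho=\rho_0\min\big\{1,\ s(h/R)^{1/b}\big\}\in[1/R,\rho_0].
\]

Let $p_i'=p_i+\lambda(q_i-p_i)$, with $\lambda=Us/(8Rh)$. Then $cRs/h\leq|p_i-p_i'|\leq U/2$, while $|p_1-p_2|$ and $|p_1'-p_2'|$ are at most $5s$. Applying Lemma \ref{lem:shortcut} and (iii) to $[p_1,p_1']$ and $[p_2,p_2']$, we get
\[
\Delta+\frac U{2v_1}+\frac U{2v_2}\leq CR^\eps\big(s(h/R)^{1/b}\big)^\zeta.
\]
The left-hand side is also at most $t$. Hence, for large $R$,
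\begin{equation}\label{eq:constraints}
|p_i-q_i|\geq cR,\qquad v_i\geq R\rho^{-\zeta}\quad(i=1,2),\qquad T'(q_1,q_2)\leq\rho^\zeta.
\end{equation}

\smallskip\noindent\textsc{Reduction to a first moment.}
Fix one of the $O(t^3)$ values of $(s_1,s_2,s')$. For a network $\Pi'$, let $H(\Pi')$ be the set of pairs of roads $((\ell_1,v_1),(\ell_2,v_2))$ for which there exist $p_i,q_i\in\ell_i\cap\B(0,2R)$ such that \eqref{eq:type} and \eqref{eq:constraints} hold and $(p_1,p_2)$ is $t$-admissible for $\Pi'$. By the Mecke formula, it suffices to show that
\[
\EE[Y]\lesssim R^{-\kappa},\qquad\text{where $Y=\nu^{\otimes2}(H(\Pi))$.}
\]
We always have $Y\leq(2R)^{2d-2}$. We may therefore set $Y=0$ when the conclusion of Lemma \ref{lem:thin} fails for one of the three pairs of parameters used below. Note also that $Y=0$ outside the event $\mathcal E=\mathcal E(s_1,s_2)$ of Lemma \ref{lem:arms}.

Given $\Pi$, the possible points $p_i$ are covered by $\lesssim s_i$ balls of radius $\rho_0$, each of which meets $\B(0,2s_i)$. This is obvious if $s_i\leq2$. Otherwise $p_i\in F(s_i/2,\rho_0)\cap\B(0,2s_i)$, and Lemma \ref{lem:thin} applies. Integrating over the speeds contributes a factor $C\rho^{2\chi}R^{-2a}$ to $Y$. To integrate over the lines, we put $s_0=s\wedge s_*$ and distinguish two cases.

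\smallskip\noindent\textsc{First case: $s'\leq s_0$.}
Fix the two balls containing $p_1$ and $p_2$, and let $z$ be the centre of the second. The lines $\ell_1$ hitting the first ball have measure $\lesssim1$. Fix one of them, and note that $\dist(z,\ell_1)\lesssim s$. Choose an orthonormal basis whose first vector is parallel to $\ell_1$, and whose first two vectors span a plane containing $\ell_1-z$.

The vector $q_2-p_2$ has norm at least $cR$, and is within distance $2s_0+\rho_0$ of $q_1-z\in\ell_1-z$. So the unit direction vector of $\ell_2$ has second coordinate $\lesssim s/R$ in absolute value, and its last $d-2$ coordinates are $\lesssim s_0/R$ in absolute value. As $\ell_2$ hits $\B(z,\rho_0)$, the possible lines $\ell_2$ have measure $\lesssim s\,s_0^{d-2}R^{1-d}$.

By Lemma \ref{lem:arms}, we have $s_1s_2\PP(\mathcal E)\lesssim s^{1-a}$. Moreover $h=s$, so that $\rho\lesssim1\wedge(s/s_*)^{1+1/b}\leq s_0/s_*$. Using $a>2$, the identity $d-a=1-\chi$ and \eqref{eq:kappa}, we obtain
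\[
\EE[Y]\lesssim s^{2-a}s_0^{d-2}\rho^{2\chi}R^{1-d-2a}\lesssim s_0^{d-a}\left(\frac{s_0}{s_*}\right)^{2\chi}R^{1-d-2a}=\left(\frac{s_0}{s_*}\right)^{1+\chi}R^{-\kappa}\leq R^{-\kappa}.
\]

\smallskip\noindent\textsc{Second case: $s'>s_0$.}
Now $s'\leq|q_1-q_2|<2s'$, so $q_1,q_2\in F(s',\rho)$. In particular, $q_1$ is within distance $s'$ of a road of speed at least $s'\rho^{-\zeta}$. Let $n$ be the number of roads with at least this speed that hit $\B(0,6R)$. It is Poisson with mean
\[
m=(6R)^{d-1}(s')^{-a}\rho^\chi.
\]
Mark points at spacing $s'$ along these roads inside $\B(0,6R)$. There are at most $CnR/s'$ marks, and $q_1,q_2$ are both within distance $4s'$ of one of them. Since $\rho\lesssim s'$, Lemma \ref{lem:thin} shows that the possible pairs $(q_1,q_2)$ are covered by $\lesssim n(R/s')(s'/\rho)^2$ products of two balls of radius $\rho$. Once the balls containing $p_i$ and $q_i$ are chosen, the possible lines $\ell_i$ have measure $\lesssim(\rho/R)^{d-1}$, by \eqref{eq:twoballs}. Altogether,
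\begin{equation}\label{eq:second}
\EE[Y]\lesssim s_1s_2\,\EE[n\,;\,\mathcal E]\;s'\,\rho^{2d-4+2\chi}\,R^{3-2d-2a}.
\end{equation}
The variable $n$ is not independent of $\mathcal E$, and we separate them by H\"older's inequality.

Suppose first that $m\geq1$. Then $\|n\|_{1/\eps}\leq Cm$, so $\EE[n\,;\,\mathcal E]\leq Cm\,\PP(\mathcal E)^{1-\eps}\lesssim m(s_1s_2)^{-a}$. Setting $Z=ss'/s_*^2$, we deduce from \eqref{eq:second} and \eqref{eq:kappa} that
\[
\EE[Y]\lesssim(ss')^{1-a}\rho^{b+2\chi}R^{2-d-2a}=Z^{1-a}\rho^{b+2\chi}R^{-\kappa}.
\]
If $Z\geq1$, we are done, as $\rho\lesssim1$. If $Z<1$, then the inequality $s'>s\wedge s_*$ forces $s<s'=h$. Since $b>1$, this gives
\[
\rho^b\lesssim\frac{s^bs'}R\leq Z^{(b+1)/2}\leq Z^{b/2}.
\]
Thus $\rho\lesssim Z^{1/2}$. As $b+2\chi\geq2a-2$, we again obtain $\EE[Y]\lesssim R^{-\kappa}$.

Suppose finally that $m<1$. Then $\|n\|_a\leq Cm^{1/a}$, so
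\[
\EE[n\,;\,\mathcal E]\leq Cm^{1/a}\,\PP(\mathcal E)^{1-1/a}\lesssim\frac{R^{(d-1)/a}}{s'}(s_1s_2)^{1-a}.
\]
Since $a>2$ and $\rho\lesssim1$, \eqref{eq:second} gives $\EE[Y]\lesssim R^{-\kappa'}$, with $\kappa'=2a+2d-3-(d-1)/a$. It remains to note that
\[
\kappa'-\kappa=d-3+(d-1)\left(\frac2{b+1}-\frac1a\right)>0,
\]
because $b+1=a+d-2<2a$.
\end{proof}

This establishes \eqref{eq:goal} in all dimensions, and completes the proofs of Theorems \ref{thm:moments} and \ref{thm:tail}.

\section{Discussion}\label{sec:disc}

Theorem \ref{thm:moments} decides the finiteness of every positive moment of $L$. We end with two finer questions that we do not answer.

\paragraph{The tail up to constants.}
Our upper bound loses a factor $r^{o(1)}$, which comes from the estimates of Section \ref{sec:multi} and, in the plane, from iterating \eqref{eq:rec}.
\textsc{Question:} is $r^\kappa\,\PP(L>r)$ bounded, and does it converge?

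\paragraph{The shape of a long geodesic.}
The configurations of Section \ref{sec:lower} achieve the right exponent, but we have not shown that they are typical under the conditioning.
\textsc{Question:} for $d\geq3$, given $L>r$, does the geodesic converge in law to a random polygon when it is rescaled by $r$ along its main direction and by $r^{1/(\gamma+d-3)}$ across it?

\section*{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:rungs}]
A rung has a direction vector whose component along $\ell'$ has norm at most $h/10+2\rho$, and whose orthogonal component has norm at least $h/2-2\rho$. It therefore makes an angle greater than $75^\circ$ with $\ell'$. The sine of the angle between $I$ and $\ell'$ is at most $6h/U\leq6/1000$. The first assertion follows.

Mark points at spacing $\rho$ on $I$ and on $\ell'$. There are at least $c(U/\rho)(h/\rho)$ pairs of marks $(w,w')\in I\times\ell'$ such that $|w'-\pi(w)|\leq h/10$. For each of them we have $h/2\leq|w-w'|\leq4h$. By \eqref{eq:twoballs}, the set $[\B(w,\rho)]\cap[\B(w',\rho)]$, which consists of rungs, has measure at least $c\rho^{2d-2}h^{1-d}$.

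By the first assertion, the points of $I$ within distance $\rho$ of a given rung form an interval of length at most $2\rho/\sin(\pi/3)<3\rho$, and the same holds on $\ell'$. So each rung belongs to at most $9$ of these sets. The set of rungs thus has measure at least
\[
c\cdot\frac U\rho\cdot\frac h\rho\cdot\rho^{2d-2}h^{1-d}=cUh^{2-d}\rho^{2d-4}.\qedhere
\]
\end{proof}

\end{document}
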